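\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The isomorphism problem for $L_1$-preduals]{Completeness of the
isomorphism problem for separable $L_1$-preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every analytic equivalence relation is Borel reducible to
linear isomorphism of separable isometric $L_1$-preduals. The reduction
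takes values in the spaces of continuous affine functions on metrizable
Choquet simplices. We also reduce the complete $K_\sigma$ equivalence
relation to isomorphism of isometric preduals of $\ell_1$ contained in
$C(\omega^\omega)$. In particular, these preduals fall into continuum many
isomorphism classes and cannot be classified by the orbits of a Polish group
action.
\end{abstract}

\maketitle

\section{Introduction}

A classification theorem replaces one equivalence relation with another
that is better understood. Descriptive set theory makes it possible to prove
that no such replacement exists. The strongest statement of this kind is
that the given relation is at least as complicated as any other relation of
the same logical form.

Let $E$ and $F$ be binary relations on standard Borel spaces. A
\textit{Borel reduction} of $E$ to $F$ is a Borel map $\Phi$ such that
$x\mathrel{E}y$ is equivalent to $\Phi(x)\mathrel{F}\Phi(y)$. A member of a
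class of relations is \textit{complete} if all members of the class admit
Borel reductions to it. Three classes of equivalence relations will occur
below: the analytic ones, the $K_\sigma$ ones, and the \textit{orbit
equivalence relations}, which come from Borel actions of Polish groups. We
do not distinguish relations that reduce to each other. By a theorem of
Kechris and Louveau \cite{kl}, some $K_\sigma$ equivalence relation has no
Borel reduction to any orbit equivalence relation.

For the class of all separable Banach spaces, Melleray \cite{melleray} showed
that linear isometry is a complete orbit equivalence relation. Ferenczi,
Louveau and Rosendal \cite{flr} showed that linear isomorphism is a complete
analytic equivalence relation. On classical subclasses isomorphism can be
much simpler. By the theorems of Milutin \cite{milutin} and of Bessaga and
Pe\l czy\'nski \cite{bp}, the spaces $C(K)$ with $K$ uncountable, compact and
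metrizable are all isomorphic, and those with $K$ countable are classified by
a countable ordinal.

The natural class surrounding the spaces $C(K)$ is that of
\textit{$L_1$-preduals}, the Banach spaces whose dual is isometric to some
$L_1(\mu)$. It contains the space $A(S)$ of continuous affine functions on
any Choquet simplex $S$. Lazar and Lindenstrauss \cite{ll} developed the
isometric theory of separable $L_1$-preduals, and Sabok \cite{sabok} proved
that affine homeomorphism of metrizable Choquet simplices is a complete orbit
equivalence relation.

The isomorphic classification of separable $L_1$-preduals has remained open
since the 1970s. Benyamini \cite{benyamini} showed that the separable
$G$-spaces, which form a large subclass, are isomorphic to spaces $C(K)$.
Benyamini and Lindenstrauss \cite{bl} found a predual of $\ell_1$ that is not
isomorphic to a complemented subspace of any $C(K)$. Further examples were
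given by Alspach \cite{alspach} and by Gasparis \cite{gasparis}, whose spaces
are indexed by countable ordinals. Bourgain and Delbaen \cite{bd} constructed
continuum many spaces with duals \textit{isomorphic} to $\ell_1$, but those
spaces do not contain $c_0$ and so are not isomorphic to $L_1$-preduals. As
far as we know, even a classification of separable $L_1$-preduals by
countable ordinals had not been excluded. We show that the problem has the
largest possible complexity.

\begin{theorem}\label{main}
Isomorphism of separable $L_1$-preduals is a complete analytic equivalence
relation. Moreover, every analytic equivalence relation has a Borel reduction
to isomorphism whose values are spaces $A(S)$, with $S$ a metrizable Choquet
simplex.
\end{theorem}

Thus deciding whether $A(S)$ and $A(S')$ are isomorphic is strictly harder
than deciding whether $S$ and $S'$ are affinely homeomorphic. It is exactly
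as hard as the isomorphism problem for arbitrary separable Banach spaces.

Write $X\leq_c Y$ if $X$ is isomorphic to a complemented subspace of $Y$.
Theorem \ref{main} is a consequence of the next statement.

\begin{theorem}\label{quasi}
Let $R$ be an analytic quasi-order on $2^\N$. There is a Borel map
$x\mapsto X_x$, whose values are spaces of continuous affine functions on
metrizable Choquet simplices, such that for all $x,y\in2^\N$
\begin{itemize}
\item[(a)] $X_x\leq_c X_y$ if and only if $x\mathrel{R}y$,
\item[(b)] $X_x$ and $X_y$ are isomorphic if and only if $x\mathrel{R}y$ and
$y\mathrel{R}x$.
\end{itemize}
\end{theorem}

The spaces $X_x$ have nonseparable duals, but the method also applies to
preduals of $\ell_1$. Let $E_{K_\sigma}$ be the relation on
$\prod_{n\geq1}\{0,\ldots,n\}$ that holds between $\alpha$ and $\beta$ when
$\sup_n|\alpha(n)-\beta(n)|<\infty$. Rosendal \cite{rosendal} proved that it
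is a complete $K_\sigma$ equivalence relation.

\begin{theorem}\label{ellone}
There is a Borel map $\alpha\mapsto Z_\alpha$, whose values are subspaces of
$C(\omega^\omega)$ with duals isometric to $\ell_1$, such that the following
are equivalent:
\begin{itemize}
\item[(a)] $\alpha\mathrel{E_{K_\sigma}}\beta$,
\item[(b)] $Z_\alpha$ and $Z_\beta$ are isomorphic,
\item[(c)] $Z_\alpha\leq_c Z_\beta$.
\end{itemize}
In particular, there are continuum many pairwise nonisomorphic isometric
preduals of $\ell_1$, and isomorphism of the spaces $Z_\alpha$ is not Borel
reducible to any orbit equivalence relation.
\end{theorem}

In \cite{flr} spaces are told apart by their subspaces, which is not possible
here. A separable $L_1$-predual with nonseparable dual contains a
complemented copy of $C(2^\N)$ \cite{ll} and is a quotient of $C(2^\N)$
\cite{jz}. Hence all such spaces have the same subspaces and the same
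quotients, up to isomorphism.

Our spaces consist of the continuous functions on a compactified tree that
satisfy equations $f(w)=(1-t)f(u)+tf(v)$ on certain triples of siblings. The
main step is to show that if such equations are nested deeply enough, then
the real number $t$ becomes an invariant of complemented embeddings.

Some of the ingredients have been used before. Iterating a linear constraint
in order to turn an isometric obstruction into an isomorphic one goes back to
\cite{bl}. In the isometric setting, Sabok \cite{sabok} records a real number
as the position of a limit of extreme points on a segment joining two extreme
points. The final step, which combines the normal form for analytic
quasi-orders from \cite{lr} with Pe\l czy\'nski's decomposition method,
follows the scheme of \cite{flr}.

\bigskip

Section \ref{sec:prelim} collects the standard facts that we need. The spaces
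are introduced in Section \ref{sec:trees}, and the main estimate is proved in
Section \ref{sec:rigidity}. Theorems \ref{main} and \ref{quasi} are proved in
Section \ref{sec:coding} and Theorem \ref{ellone} in Section
\ref{sec:ellone}. We end with some remarks and questions in Section
\ref{sec:questions}.

\section{Simplices and $L_1$-preduals}\label{sec:prelim}

Banach spaces are real, except in Section \ref{sec:questions}. We write
$X\simeq Y$ if $X$ and $Y$ are isomorphic. The relation $X\leq_c Y$ holds
exactly when there are bounded operators $A:X\to Y$ and $B:Y\to X$ with
$BA=\id_X$. By $C(\omega^\omega)$ we mean the space of continuous functions
on the ordinal interval $[0,\omega^\omega]$.

Let $K$ be compact and metrizable, and let $X$ be a closed subspace of $C(K)$
containing the constant function $\one$. Then $X$ is isometric to $A(S)$,
where $S=\{\mu\in X^*:\|\mu\|=\mu(\one)=1\}$ is the state space of $X$
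\cite{alfsen}. Suppose that $X$ is the closure of an increasing union of
subspaces containing $\one$, and that each of them is isometric to some
$\ell_\infty^m$ by a map sending $\one$ to $(1,\ldots,1)$. Then $S$ is an
inverse limit of finite-dimensional simplices. It is therefore a metrizable
Choquet simplex \cite{jellett}, and $X$ is an $L_1$-predual \cite{ll}.

If an infinite-dimensional $L_1$-predual has a separable dual, then this dual
is isometric to $\ell_1$, because $L_1[0,1]$ does not embed in a separable
dual space.

Let $c_0(X)$ be the $c_0$-sum of countably many copies of $X$. We use the
decomposition method of Pe\l czy\'nski \cite{pelczynski} in the following
form.

\begin{proposition}\label{decomposition}
If $Y\simeq c_0(Y)$ and $X\leq_c Y$, then $X\oplus Y\simeq Y$. Hence if, in
addition, $X\simeq c_0(X)$ and $Y\leq_c X$, then $X\simeq Y$.
\end{proposition}

Separable Banach spaces are coded as closed subspaces of $C(2^\N)$ with the
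Effros Borel structure, and isomorphism is then an analytic relation
\cite{bossard}. The $L_1$-preduals are the spaces in which every finite set
lies arbitrarily close to an almost isometric copy of some $\ell_\infty^m$,
so they form a Borel set. If $Z$ is a fixed separable Banach space and
$x\mapsto f_n(x)\in Z$ are Borel maps, then the closed linear span of
$\{f_n(x):n\in\N\}$ depends on $x$ in a Borel way. Indeed, it meets an open
set if and only if that set contains a rational linear combination of the
vectors $f_n(x)$.

\section{Function spaces on weighted trees}\label{sec:trees}

\begin{definition}
A \textit{weighted tree} is a countable rooted tree $V$, with all vertices of
finite height, together with
\begin{itemize}
\item a partition of the vertices other than the root into ordered triples
$g=(g_0,g_1,g_*)$, each consisting of three vertices with the same parent,
\item a \textit{weight} $t(g)\in[\frac14,\frac12]$ for each triple $g$.
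\end{itemize}
A \textit{subtree} of $V$ is a downward closed subset that consists of the
root and a union of triples.
\end{definition}

The word \textit{triple} always refers to a member of this partition. Every
weighted tree is an increasing union of finite subtrees.

A \textit{branch} of $V$ is a nonempty downward closed chain, finite or
infinite. The set $K_V$ of branches is a compact subset of $2^V$. We identify
a finite branch with its last vertex, so that $V\subseteq K_V$. Any sequence
of distinct children of a vertex $v$ converges to $v$ in $K_V$.

Let $[v]$ be the clopen set of branches containing $v$, and for a triple $g$
put $[g]=[g_0]\cup[g_1]\cup[g_*]$. By the Stone--Weierstrass theorem, the
indicator functions $\one_{[v]}$ span a dense subspace of $C(K_V)$.

\begin{definition}
For a weighted tree $V$, let $X(V)$ be the space of all $f\in C(K_V)$ such
that
\begin{equation}\label{constraint}
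f(g_*)=(1-t(g))f(g_0)+t(g)f(g_1)
\end{equation}
for every triple $g$ of $V$.
\end{definition}

The space $X(V)$ contains $\one$ and, for every triple $g$, the functions
$$u_g=\one_{[g]}\qquad\text{and}\qquad
e_g=\one_{[g_1]}+t(g)\one_{[g_*]}.$$
Indeed, these two functions satisfy (\ref{constraint}) on $g$ and are
constant on each of the other triples.

For a subtree $W$ of $V$, the formula $r_W(b)=b\cap W$ defines a continuous
retraction of $K_V$ onto $K_W$. Put $P_Wf=f\circ r_W$.

\begin{lemma}\label{projection}
The map $P_W$ is a projection of norm one on $X(V)$, and restriction to $K_W$
is an isometry of its range onto $X(W)$. Functions in the range are constant
on each triple outside $W$. If $F_n$ are finite subtrees increasing to $V$,
then $P_{F_n}f\to f$ in norm for all $f\in X(V)$.
\end{lemma}
\begin{proof}
The map $r_W$ fixes the vertices of $W$ and is constant on each triple
outside $W$. So $f\circ r_W\in X(V)$ for every $f\in X(W)$, and the first two
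assertions follow. The last one holds for all $f\in C(K_V)$, since the maps
$P_{F_n}$ are contractions and $P_{F_n}\one_{[v]}=\one_{[v]}$ once
$v\in F_n$.
\end{proof}

\begin{proposition}\label{simplex}
The space $X(V)$ is the closed linear span of $\one$ and the functions
$u_g,e_g$. It is isometric to $A(S)$ for a metrizable Choquet simplex $S$. If
$V$ is infinite and has no infinite branch, then $X(V)^*$ is isometric to
$\ell_1$.
\end{proposition}
\begin{proof}
Let $F$ be a finite subtree with $m$ triples. A function in $X(F)$ can take
arbitrary values at the root and at the vertices $g_0,g_1$, and its other
values are convex combinations of these. Thus $X(F)$ is isometric to
$\ell_\infty^{2m+1}$ by a map preserving $\one$. The $2m+1$ functions
$\one,u_g,e_g$ with $g\subseteq F$ are linearly independent, as one sees by
evaluating them at the root and then on the triples in order of height. So
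they span the range of $P_F$. The first two assertions now follow from Lemma
\ref{projection} and Section \ref{sec:prelim}. If there is no infinite
branch, then $K_V=V$ is countable, and so $X(V)^*$ is separable.
\end{proof}

For a triple $g$ whose parent is the root, let $V^g$ be the subtree
consisting of the root, $g$, and all descendants of the vertices of $g$. Call
$V$ \textit{repetitive} if it has at least one such triple and each $V^g$ is
isomorphic, as a weighted tree, to $V^{g'}$ for infinitely many $g'$.

\begin{lemma}\label{repetitive}
If $V$ is repetitive, then $X(V)\simeq c_0(X(V))$.
\end{lemma}
\begin{proof}
Let $X_0(V)$ consist of the functions in $X(V)$ that vanish at the root. The
complement of the root in $K_V$ is the disjoint union of the compact open
sets $[g]$, where $g$ ranges over the triples whose parent is the root. Hence
$X_0(V)$ is the $c_0$-sum of the spaces $X_0(V^g)$. Every summand occurs
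infinitely often, so $X_0(V)\simeq c_0(X_0(V))$. By Proposition
\ref{decomposition}, $X(V)\simeq\R\oplus X_0(V)\simeq X_0(V)$.
\end{proof}

A change of weights that is uniformly summable along branches does not affect
the isomorphism type.

\begin{lemma}\label{perturbation}
Let $V$ and $V'$ have the same underlying tree and the same triples, with
weights $t$ and $t'$ respectively. If
$$D=\sup_{b\in K_V}\sum_{g:\,b\in[g]}|t'(g)-t(g)|<\infty,$$
then $X(V)\simeq X(V')$.
\end{lemma}
\begin{proof}
For $f\in X(V)$ with $f=P_Ff$ for some finite subtree $F$, put
$$Jf=f+\sum_g\big(t'(g)-t(g)\big)\big(f(g_1)-f(g_0)\big)\one_{[g_*]}.$$
Only the triples in $F$ contribute to the sum. Since $\one_{[g_*]}$ is
constant on each triple other than $g$, we have $Jf\in X(V')$ and
$Jf(g_1)-Jf(g_0)=f(g_1)-f(g_0)$ for all $g$. So the same formula, with $t$
and $t'$ interchanged, inverts $J$. Both maps have norm at most $1+2D$, and
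their domains are dense by Lemma \ref{projection}.
\end{proof}

\section{Recovering weights from complemented embeddings}\label{sec:rigidity}

For a weight $t$, put $c_0(t)=0$, $c_1(t)=1$ and $c_*(t)=t$. Thus $e_g$ takes
the value $c_k(t(g))$ on $[g_k]$, for $k\in\{0,1,*\}$. Different weights are
distinguished by the following elementary fact.

\begin{lemma}\label{threepoints}
Let $s,t\in[\frac14,\frac12]$, let $y_0,y_1,r\in\R$, and put
$y_*=(1-s)y_0+sy_1$. There is $l\in\{0,1,*\}$ such that
$$|y_k-c_l(t)r|\geq\tfrac12|s-t|\,|r|\qquad\text{for all }k\in\{0,1,*\}.$$
\end{lemma}
\begin{proof}
We may assume that $r=1$ and $\delta=|s-t|>0$. As $\delta\leq\frac14$, the
open intervals of radius $\delta/2$ around $0$, $t$ and $1$ are disjoint. If
the lemma fails, then each of them contains exactly one of $y_0,y_1,y_*$. The
middle interval contains $y_*$, because $y_*$ lies between $y_0$ and $y_1$.
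The positions of $y_0$ and $y_1$ imply that $y_*$ is at distance less than
$\delta/2$ from $s$ or from $1-s$. Hence $|s-t|<\delta$ or $|1-s-t|<\delta$.
Both are impossible, since $1-s-t=(\frac12-s)+(\frac12-t)\geq|s-t|$.
\end{proof}

Let $\bar t=(t_1,t_2,\ldots)$ be a sequence in $[\frac14,\frac12]$ of length
$N\leq\infty$. Let $U(\bar t)$ be the weighted tree of height $N$ in which,
for each integer $1\leq j\leq N$, every vertex of height $j-1$ is the parent
of infinitely many triples, all of weight $t_j$.

The next proposition is the main estimate. Roughly, it says that if
$X(U(\bar t))\leq_c X(V)$, then there is a single finite measure on $K_V$
that, for most $j$, gives substantial mass to branches passing through new
triples of weight close to $t_j$.

\begin{proposition}\label{rigidity}
Let $V$ be a weighted tree, and let $A:X(U(\bar t))\to X(V)$ and
$B:X(V)\to X(U(\bar t))$ be bounded operators with $BA=\id$. Then there are a
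finite positive measure $\lambda$ on $K_V$, pairwise disjoint sets $G_j$ of
triples of $V$, and numbers $\gamma_j\geq0$, indexed by the integers
$2\leq j\leq N$, such that
$$\sum_j\gamma_j\leq1000\,\|A\|\,\|B\|$$
and, for every such $j$ and every $\delta\in(0,1]$,
$$\lambda\Big(\bigcup\big\{[g]:g\in G_j,\ |t(g)-t_j|<\delta\big\}\Big)
\geq1-\frac{\gamma_j}{\delta}.$$
\end{proposition}

\begin{proof}
After rescaling, assume that $\|A\|=1$, and put $M=\|B\|\geq1$. Write
$U=U(\bar t)$. We construct vertices $v^j$ and triples $g^j$ of height $j$ in
$U$, and finite subtrees $F_0\subseteq F_1\subseteq\ldots$ of $V$. Let $Y_j$
be the range of $P_{F_j}$ in $X(V)$. These spaces are finite-dimensional and
increasing. To begin, let $v^0$ be the root of $U$, let $F_0$ consist of the
root of $V$, and put $\varphi_0=0$.

Suppose that $v^{j-1}$, $F_{j-1}$ and $\varphi_{j-1}\in Y_{j-1}$ have been
defined. As $g$ runs through the infinitely many triples with parent
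$v^{j-1}$, its three vertices converge to $v^{j-1}$. The functions $e_g$ are
bounded and disjointly supported, so they tend weakly to $0$, and hence so do
the functions $Ae_g$. We can therefore choose a triple $g^j$ with parent
$v^{j-1}$ such that
\begin{align}
|Bf(g^j_k)-Bf(v^{j-1})|&\leq2^{-j}\|f\|
&&\text{for }f\in Y_{j-1},\ k\in\{0,1,*\},\label{close}\\
|Ae_{g^j}(w)|&\leq2^{-j}&&\text{for }w\in F_{j-1}.\label{null}
\end{align}
By Lemma \ref{projection}, choose $F_j\supseteq F_{j-1}$ so that the
functions $\varphi_j=P_{F_j}Au_{g^j}$ and $\psi_j=P_{F_j}Ae_{g^j}$ satisfy
\begin{equation}\label{approx}
\|\varphi_j-Au_{g^j}\|\leq2^{-j},\qquad\|\psi_j-Ae_{g^j}\|\leq2^{-j}.
\end{equation}
Both $\varphi_j$ and $\psi_j$ have norm at most $1$.

It remains to select $v^j$ among the three vertices of $g^j$. For
$k\in\{0,1,*\}$, let $\M_{j,k}$ be the set of signed measures $\mu$ on the
finite set $F_j$ such that $\|\mu\|\leq M$ and
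\begin{equation}\label{represent}
\Big|\int f\,d\mu-Bf(g^j_k)\Big|\leq2^{-j}\|f\|
\qquad\text{for all }f\in Y_j.
\end{equation}
This set is compact. It is nonempty by the Hahn--Banach theorem, because
restriction to $F_j$ is isometric on $Y_j$. Put
$$m_{j,k}=\min_{\mu\in\M_{j,k}}
\int|\psi_j-c_k(t_j)\varphi_{j-1}|\,d|\mu|.$$
Choose $k_j$ for which $m_{j,k_j}$ is the \textit{largest} of these three
numbers, and let $v^j=g^j_{k_j}$. This completes the construction.

Let $b\in K_U$ be the branch formed by the vertices $v^j$. By the
Hahn--Banach and Riesz theorems, there is a signed measure $\nu$ on $K_V$
with $\|\nu\|\leq M$ and $\int f\,d\nu=Bf(b)$ for all $f\in X(V)$. Let
$\lambda=|\nu|$, and let $G_j$ be the set of triples contained in
$F_j\setminus F_{j-1}$. For $j\geq2$ put
$$\theta_j=\int|\psi_j-c_{k_j}(t_j)\varphi_{j-1}|\,d\lambda+2^{-j}M.$$

\begin{claim}\label{summable}
We have $\sum_{j\geq2}\theta_j\leq4M$.
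\end{claim}
\begin{proof}
Let $h_j=e_{g^j}-c_{k_j}(t_j)u_{g^{j-1}}\in X(U)$. This function has norm at
most $1$. It vanishes outside $[g^{j-1}]$ and it also vanishes on $[v^j]$. If
$i\geq j+2$, then $[g^{i-1}]\subseteq[v^j]$, so $h_i$ and $h_j$ have disjoint
supports. Consequently every finite sum $\sum\pm h_j$ has norm at most $2$.
Applying $A$ and choosing the signs separately for each point of $K_V$, we
get $\sum_j|Ah_j|\leq2$ pointwise. By (\ref{approx}),
$$\theta_j\leq\int|Ah_j|\,d\lambda+(2^{-j}+2^{-j+1})M+2^{-j}M.$$
Summing over $j\geq2$ gives the bound $2M+2M$.
\end{proof}

For the rest of the proof fix $j\geq2$, and abbreviate $t=t_j$,
$c_k=c_k(t_j)$, $\theta=\theta_j$, $\varphi=\varphi_{j-1}$ and $\psi=\psi_j$.
We will use repeatedly that $2^{-j}\leq2^{-j}M\leq\theta$.

\begin{claim}\label{measures}
There are measures $\mu_k\in\M_{j,k}$, for $k\in\{0,1,*\}$, such that
$\mu_{k_j}$ is the image of $\nu$ under $r_{F_j}$ and
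\begin{equation}\label{error}
\int|\psi-c_k\varphi|\,d|\mu_k|\leq\theta\qquad\text{for all }k.
\end{equation}
\end{claim}
\begin{proof}
Let $\mu$ be the image of $\nu$ under $r_{F_j}$. For $f\in Y_j$ we have
$\int f\,d\mu=Bf(b)$. Adding the inequalities (\ref{close}) for the steps
after $j$, and using the continuity of $Bf$, we get
$|Bf(b)-Bf(v^j)|\leq2^{-j}\|f\|$. So $\mu\in\M_{j,k_j}$. The function
$|\psi-c_{k_j}\varphi|$ is unchanged by composition with $r_{F_j}$, and
$|\mu|$ is dominated by the image of $\lambda$. Hence (\ref{error}) holds for
$k=k_j$ with $\mu_{k_j}=\mu$. In particular, $m_{j,k_j}\leq\theta$. By the
choice of $k_j$, we have $m_{j,k}\leq\theta$ for the other two values of $k$
as well, and for those we take minimizers.
\end{proof}

For $H\subseteq G_j$, let $\bigcup H\subseteq F_j$ be the set of vertices of
the triples in $H$, and put
$$p_k(H)=\int_{\bigcup H}\varphi\,d\mu_k,\qquad
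q_k(H)=\int_{\bigcup H}\psi\,d\mu_k.$$
By (\ref{error}),
\begin{equation}\label{pq}
|q_k(H)-c_kp_k(H)|\leq\theta.
\end{equation}

\begin{claim}\label{equal}
For all $H\subseteq G_j$ and $k,l\in\{0,1,*\}$ we have
$|p_k(H)-p_l(H)|\leq52\theta$.
\end{claim}
\begin{proof}
We omit $H$ from the notation. For $f\in Y_j$, the function $Bf$ satisfies
(\ref{constraint}) on $g^j$. So (\ref{represent}) gives
$$\Big|\int f\,d\mu_*-(1-t)\int f\,d\mu_0-t\int f\,d\mu_1\Big|
\leq2\theta\|f\|.$$
Each equation defining $X(F_j)$ involves only one triple. Therefore the
function on $F_j$ that equals $\varphi$ on $\bigcup H$ and $0$ elsewhere
belongs to $X(F_j)$, and so it is the restriction of a member of the unit
ball of $Y_j$. The same is true for $\psi$. It follows that
$$|p_*-(1-t)p_0-tp_1|\leq2\theta,\qquad|q_*-(1-t)q_0-tq_1|\leq2\theta.$$
The second inequality and (\ref{pq}) yield
\begin{align*}
t|p_*-p_1|&\leq|tp_*-q_*|+|q_*-(1-t)q_0-tq_1|\\
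&\qquad+(1-t)|q_0|+t|q_1-p_1|\leq4\theta,
\end{align*}
so $|p_*-p_1|\leq16\theta$. The first inequality now gives
$(1-t)|p_0-p_1|\leq18\theta$, so $|p_0-p_1|\leq36\theta$. The claim follows.
\end{proof}

\begin{claim}\label{total}
For every $k$ we have $p_k(G_j)\geq1-56\theta$.
\end{claim}
\begin{proof}
We have $BAe_{g^j}(g^j_1)=e_{g^j}(g^j_1)=1$. So (\ref{approx}) and
(\ref{represent}) give $\int\psi\,d\mu_1\geq1-2\theta$. On $F_{j-1}$ the
function $\psi$ agrees with $Ae_{g^j}$, so by (\ref{null}) this set
contributes at most $2^{-j}M\leq\theta$ to the integral. Thus
$q_1(G_j)\geq1-3\theta$, and $p_1(G_j)\geq1-4\theta$ by (\ref{pq}). Now apply
Claim \ref{equal}.
\end{proof}

Fix $\delta\in(0,1]$ and let $H=\{g\in G_j:|t(g)-t|<\delta\}$. On each triple
$g\in G_j$, the function $\varphi\in Y_{j-1}$ is constant and $\psi$
satisfies (\ref{constraint}). By Lemma \ref{threepoints}, we can partition
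$G_j\setminus H$ into sets $H_0,H_1,H_*$ so that
$$|\psi-c_l\varphi|\geq\frac\delta2|\varphi|
\qquad\text{on }\textstyle\bigcup H_l.$$
Then (\ref{error}) gives $|p_l(H_l)|\leq2\theta/\delta$. By Claim
\ref{equal}, $|p_k(H_l)|\leq2\theta/\delta+52\theta$ for all $k$ and $l$.
Together with Claim \ref{total}, this shows that
$$p_k(H)\geq1-56\theta-3\Big(\frac{2\theta}{\delta}+52\theta\Big)
\geq1-\frac{218\,\theta}{\delta}.$$
On the other hand, $|\varphi|\leq1$, and a branch that $r_{F_j}$ sends to a
vertex of $g$ belongs to $[g]$. So for $k=k_j$ we have
$$p_{k_j}(H)\leq|\mu_{k_j}|\Big(\bigcup H\Big)
\leq\lambda\Big(\bigcup_{g\in H}[g]\Big).$$
By Claim \ref{summable}, the numbers $\gamma_j=218\,\theta_j$ are as
required.
\end{proof}

We will need one consequence for infinite sequences and one for finite
sequences.

\begin{corollary}\label{infinite}
Suppose that $\bar t$ is infinite and converges to $t$. If
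$X(U(\bar t))\leq_c X(V)$, then $V$ has an infinite branch such that a
subsequence of the weights of the triples along it converges to $t$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{rigidity} and put $\delta_j=\max(2\gamma_j,1/j)$, so
that $\delta_j\to0$. Let $E_j$ be the union of the sets $[g]$ with $g\in G_j$
and $|t(g)-t_j|<\delta_j$. Then $\lambda(E_j)\geq\frac12$ for all large $j$.
Since $\lambda$ is finite, some branch belongs to infinitely many $E_j$. The
sets $G_j$ are pairwise disjoint, so this branch passes through infinitely
many distinct triples whose weights converge to $t$.
\end{proof}

\begin{corollary}\label{finite}
Suppose that $\bar t$ is constant with value $t$ and has finite length $N$.
Suppose also that $|t(g)-t|\geq\delta$ for every triple $g$ of $V$, where
$0<\delta\leq1$. If $A$ and $B$ are as in Proposition \ref{rigidity}, then
$$(N-1)\delta\leq1000\,\|A\|\,\|B\|.$$
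\end{corollary}
\begin{proof}
The unions in Proposition \ref{rigidity} are empty, so $\gamma_j\geq\delta$
for $2\leq j\leq N$.
\end{proof}

\section{Coding an analytic quasi-order}\label{sec:coding}

We use the following part of the normal form theorem of Louveau and Rosendal
\cite[Theorem 2.4]{lr}. Finite sequences of natural numbers of equal length
are added coordinatewise.

\begin{proposition}[Louveau--Rosendal]\label{normalform}
For every analytic quasi-order $R$ on $2^\N$ there is a tree $Q$ on
$2\times2\times\N$ such that
\begin{itemize}
\item[(i)] $x\mathrel{R}y$ if and only if there is $\alpha\in\N^\N$ with
$(x\res m,y\res m,\alpha\res m)\in Q$ for all $m$,
\item[(ii)] if $(u,v,s)\in Q$ and $(v,w,s')\in Q$, then $(u,w,s+s')\in Q$.
\end{itemize}
\end{proposition}

For a finite or infinite binary sequence $u=(u_1,u_2,\ldots)$, put
$$\tau(u)=\frac14+\frac12\sum_iu_i3^{-i}\in\Big[\frac14,\frac12\Big].$$
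The map $\tau$ is injective on $2^\N$, and $\tau(x\res m)\to\tau(x)$ for
$x\in2^\N$.

Let $W$ be the following weighted tree. Its vertices of height $m$ are the
quadruples
$$(u,s,n,k)\in2^m\times\N^m\times\N^m\times\{0,1,*\}^m,$$
ordered by extension. Three vertices form a triple if they differ only in the
last entry of $k$. That entry gives their position in the triple, and the
weight of the triple is $\tau(u)$. The only purpose of the coordinate $n$ is
to provide infinitely many copies of each triple.

Fix an analytic quasi-order $R$ and a tree $Q$ as in Proposition
\ref{normalform}.

\begin{definition}
For $x\in2^\N$, let $V_x$ be the subtree of $W$ whose vertices of height $m$
are those $(u,s,n,k)$ for which $(u,x\res m,s)\in Q$. Put $X_x=X(V_x)$.
\end{definition}

By Proposition \ref{simplex}, $X_x$ is the space of continuous affine
functions on a metrizable Choquet simplex. We identify it with the range of
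$P_{V_x}$ in the fixed separable space $X(W)$. This range is the closed span
of $\one$ and the functions $u_g,e_g$ with $g\subseteq V_x$. For each $g$,
the set of $x$ with $g\subseteq V_x$ is clopen. Hence $x\mapsto X_x$ is
Borel.

\begin{proposition}\label{forward}
If $x\mathrel{R}y$, then $X_x\leq_c X_y$.
\end{proposition}
\begin{proof}
Let $\alpha$ witness $x\mathrel{R}y$ as in (i). By (ii), the map given on
vertices of height $m$ by
$$(u,s,n,k)\mapsto(u,s+\alpha\res m,n,k)$$
sends $V_x$ into $V_y$. It is injective and preserves the root, parents,
ordered triples and weights. So it is an isomorphism of $V_x$ onto a subtree
of $V_y$, and Lemma \ref{projection} applies.
\end{proof}

\begin{proposition}\label{backward}
If $X_x\leq_c X_y$, then $x\mathrel{R}y$.
\end{proposition}
\begin{proof}
Since $R$ is reflexive, there is $\alpha$ with
$(x\res m,x\res m,\alpha\res m)\in Q$ for all $m$. The vertices
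$(x\res m,\alpha\res m,n,k)$, with $m$, $n$ and $k$ arbitrary, form a subtree
of $V_x$. It is isomorphic to $U(\bar t)$, where $t_m=\tau(x\res m)$. By
Lemma \ref{projection},
$$X(U(\bar t))\leq_c X_x\leq_c X(V_y).$$
Corollary \ref{infinite} gives an infinite branch of $V_y$ along which a
subsequence of the weights converges to $\tau(x)$. The first two coordinates
of this branch are sequences $z\in2^\N$ and $\beta\in\N^\N$ with
$(z\res m,y\res m,\beta\res m)\in Q$ for all $m$. Thus $z\mathrel{R}y$. The
weights along the branch are the numbers $\tau(z\res m)$, which converge to
$\tau(z)$. Hence $\tau(z)=\tau(x)$, and so $z=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Part (a) consists of Propositions \ref{forward} and \ref{backward}. Each
$V_x$ has an infinite branch, since $x\mathrel{R}x$, and it is repetitive
because of the coordinate $n$. So $X_x\simeq c_0(X_x)$ by Lemma
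\ref{repetitive}. Part (b) now follows from (a) and Proposition
\ref{decomposition}.
\end{proof}

Every analytic equivalence relation on a standard Borel space is Borel
reducible to one on $2^\N$. Applying Theorem \ref{quasi}(b) to the latter
proves Theorem \ref{main}.

\section{Preduals of $\ell_1$}\label{sec:ellone}

To obtain separable duals we use trees without infinite branches. Here the
upper estimate of Lemma \ref{perturbation} and the lower estimate of
Corollary \ref{finite} depend on the same quantity, namely the height times
the difference of the weights.

\begin{proof}[Proof of Theorem \ref{ellone}]
For $n\geq1$ and $\alpha\in\prod_{n\geq1}\{0,\ldots,n\}$, put
$$N_n=n8^{n+2},\qquad
t_n^\alpha=\frac14+4^{-n-1}+\frac{\alpha(n)}{N_n}.$$
The number $t_n^\alpha$ lies in the interval $I_n\subseteq[\frac14,\frac12]$
with left endpoint $\frac14+4^{-n-1}$ and length $8^{-n-2}$. The distance
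from $I_n$ to any other $I_m$ is at least $8^{-n-2}=n/N_n$. Therefore
\begin{equation}\label{gap}
|t_n^\alpha-t_m^\beta|\geq\frac{|\alpha(n)-\beta(n)|}{N_n}
\qquad\text{for all }\alpha,\beta,m,n.
\end{equation}

Let $U_n^\alpha$ be the tree $U(\bar t)$ for the constant sequence with value
$t_n^\alpha$ and length $N_n$. Form $T_\alpha$ by identifying the roots of
all the trees $U_n^\alpha$, and put $Z_\alpha=X(T_\alpha)$. The underlying
tree and its triples do not depend on $\alpha$, and there is no infinite
branch. By Proposition \ref{simplex}, $Z_\alpha^*$ is isometric to $\ell_1$.

In the countable compact space $K=K_{T_\alpha}$, the root has
Cantor--Bendixson rank $\omega$ and every other point has finite rank. So $K$
is homeomorphic to $[0,\omega^\omega]$. The functions $\one,u_g,e_g\in C(K)$
that span $Z_\alpha$ depend continuously on $\alpha$, so the map
$\alpha\mapsto Z_\alpha$ is Borel.

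Suppose that $|\alpha(n)-\beta(n)|\leq D$ for all $n$. A branch of
$T_\alpha$ lies in a single $U_n^\alpha$ and passes through at most $N_n$
triples. On each of these triples, the weights of $T_\alpha$ and $T_\beta$
differ by at most $D/N_n$. By Lemma \ref{perturbation},
$Z_\alpha\simeq Z_\beta$. Thus (a) implies (b), and (b) clearly implies (c).

Finally, suppose that the identity of $Z_\alpha$ factors through $Z_\beta$ by
two operators whose norms have product $M$. By Lemma \ref{projection}, the
identity of each $X(U_n^\alpha)$ factors through $Z_\beta$ with product of
norms at most $M$. If $\alpha(n)\neq\beta(n)$, then (\ref{gap}) and Corollary
\ref{finite} give
$$(N_n-1)\frac{|\alpha(n)-\beta(n)|}{N_n}\leq1000M.$$
Hence $|\alpha(n)-\beta(n)|\leq2000M$ for all $n$, and (c) implies (a). The
last sentence of the theorem follows from the results of \cite{rosendal} and
\cite{kl} quoted in the introduction.
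\end{proof}

\section{Final remarks and questions}\label{sec:questions}

The reductions also work over the complex numbers. The complex-valued
continuous functions satisfying (\ref{constraint}) form a complex
$L_1$-predual, which as a real space is isomorphic to $X(V)\oplus X(V)$. The
trees $V_x$ and $T_\alpha$ are repetitive, so for them this sum is isomorphic
to $X(V)$. Since real operators can be complexified, the relations $\simeq$
and $\leq_c$ between our spaces are the same over both fields.

The proof of Theorem \ref{main} depends on infinite branches, and these make
the duals of the spaces $X_x$ nonseparable. We do not know whether Theorem
\ref{ellone} can be improved to the same extent.

\begin{question}
Does every analytic equivalence relation have a Borel reduction to
isomorphism whose values are isometric preduals of $\ell_1$?
\end{question}

Linearity is used at every stage of the proof of Proposition \ref{rigidity},
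which leads to the following question.

\begin{question}
Let $\bar s$ and $\bar t$ be distinct constant infinite sequences in
$[\frac14,\frac12]$. Can $X(U(\bar s))$ and $X(U(\bar t))$ be bi-Lipschitz
equivalent?
\end{question}

\begin{thebibliography}{99}

\bibitem{alfsen} E.~M. Alfsen, \textit{Compact convex sets and boundary
integrals}, Springer, 1971.

\bibitem{alspach} D.~E. Alspach, A quotient of $C(\omega^\omega)$ which is
not isomorphic to a subspace of $C(\alpha)$, $\alpha<\omega_1$,
\textit{Israel J. Math.} 35 (1980), 49--60.

\bibitem{benyamini} Y.~Benyamini, Separable $G$ spaces are isomorphic to
$C(K)$ spaces, \textit{Israel J. Math.} 14 (1973), 287--293.

\bibitem{bl} Y.~Benyamini and J.~Lindenstrauss, A predual of $\ell_1$ which
is not isomorphic to a $C(K)$ space, \textit{Israel J. Math.} 13 (1972),
246--254.

\bibitem{bp} C.~Bessaga and A.~Pe\l czy\'nski, Spaces of continuous functions
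(IV), \textit{Studia Math.} 19 (1960), 53--62.

\bibitem{bossard} B.~Bossard, A coding of separable Banach spaces. Analytic
and coanalytic families of Banach spaces, \textit{Fund. Math.} 172 (2002),
117--152.

\bibitem{bd} J.~Bourgain and F.~Delbaen, A class of special
$\mathcal{L}_\infty$ spaces, \textit{Acta Math.} 145 (1980), 155--176.

\bibitem{flr} V.~Ferenczi, A.~Louveau and C.~Rosendal, The complexity of
classifying separable Banach spaces up to isomorphism, \textit{J. London
Math. Soc.} (2) 79 (2009), 323--345.

\bibitem{gasparis} I.~Gasparis, A class of $\ell_1$-preduals which are
isomorphic to quotients of $C(\omega^\omega)$, \textit{Studia Math.} 133
(1999), 131--143.

\bibitem{jellett} F.~Jellett, Homomorphisms and inverse limits of Choquet
simplexes, \textit{Math. Z.} 103 (1968), 219--226.

\bibitem{jz} W.~B. Johnson and M.~Zippin, Separable $L_1$ preduals are
quotients of $C(\Delta)$, \textit{Israel J. Math.} 16 (1973), 198--202.

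\bibitem{kl} A.~S. Kechris and A.~Louveau, The classification of hypersmooth
Borel equivalence relations, \textit{J. Amer. Math. Soc.} 10 (1997),
215--242.

\bibitem{ll} A.~J. Lazar and J.~Lindenstrauss, Banach spaces whose duals are
$L_1$ spaces and their representing matrices, \textit{Acta Math.} 126 (1971),
165--193.

\bibitem{lr} A.~Louveau and C.~Rosendal, Complete analytic equivalence
relations, \textit{Trans. Amer. Math. Soc.} 357 (2005), 4839--4866.

\bibitem{melleray} J.~Melleray, Computing the complexity of the relation of
isometry between separable Banach spaces, \textit{Math. Log. Q.} 53 (2007),
128--131.

\bibitem{milutin} A.~A. Milutin, Isomorphism of the spaces of continuous
functions over compact sets of the cardinality of the continuum (Russian),
\textit{Teor. Funktsii Funktsional. Anal. i Prilozhen.} 2 (1966), 150--156.

\bibitem{pelczynski} A.~Pe\l czy\'nski, Projections in certain Banach spaces,
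\textit{Studia Math.} 19 (1960), 209--228.

\bibitem{rosendal} C.~Rosendal, Cofinal families of Borel equivalence
relations and quasiorders, \textit{J. Symbolic Logic} 70 (2005), 1325--1340.

\bibitem{sabok} M.~Sabok, Completeness of the isomorphism problem for
separable C*-algebras, \textit{Invent. Math.} 204 (2016), 833--868.

\end{thebibliography}

\end{document}
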